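\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\RZ}{\mathrm{RZ}}

\title[Products of stable subgroups]{Products of stable subgroups with and without the Morse local-to-global property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a residually finite Morse local-to-global group either has a proper stable subgroup that is profinitely dense, or has all products of stable subgroups separable. In CAT(0) groups and hierarchically hyperbolic groups, we also show that separability passes from Morse subgroups to their products. The Morse local-to-global hypothesis cannot be omitted: for each $n$ we construct a finitely generated group in which all products of $n$ finitely generated subgroups are separable, while some product of $n+1$ stable subgroups is not.
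\end{abstract}

\maketitle

\section{Introduction}

The cosets of the finite index subgroups of a group $G$ form a base for its \emph{profinite topology}, and the closed sets of this topology are called \emph{separable}. At the opposite extreme are the \emph{dense} subsets, which map onto every finite quotient of $G$. One says that $G$ has property $\RZ_n$ if every product of $n$ finitely generated subgroups is separable. Property $\RZ_1$ is better known as LERF.

Ribes and Zalesskii proved that free groups have $\RZ_n$ for all $n$ \cite{RZ}. Their theorem has since been extended to several settings with some negative curvature. Minasyan showed that in a hyperbolic group, separability of all quasiconvex subgroups implies separability of their products \cite{MinGFERF}. There are relatively hyperbolic versions due to McClellan \cite{McC} and to Minasyan and Mineh \cite{MM}, and Shepherd has treated convex-cocompact subgroups of virtually special groups \cite{She}. Our starting point is the theorem of Mineh and Spriano \cite[Theorem 1.1]{MS}: if a finitely generated group has the \emph{Morse local-to-global} (MLTG) property of \cite{RST} and all of its stable subgroups are separable, then so are all products of stable subgroups. By recent work of Abbott and Zbinden, the MLTG property is equivalent to $\sigma$-compactness of the Morse boundary \cite{AZ}.

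We examine each hypothesis of that theorem in turn. First, the separability hypothesis can be reduced to the requirement that each proper stable subgroup lie in just one proper subgroup of finite index, provided that the group is residually finite.

\begin{thm}\label{thm:engulf}
Let $G$ be a finitely generated group with the MLTG property. The following are equivalent:
\begin{enumerate}
\item $G$ is residually finite and no proper stable subgroup is dense in $G$;
\item every stable subgroup of $G$ is separable;
\item every product of finitely many stable subgroups of $G$ is separable.
\end{enumerate}
\end{thm}

The new implication is from (1) to (2). Conditions like (1), known as \emph{engulfing}, were studied by Long for Kleinian groups \cite{Long} and by Niblo and Williams for hyperbolic groups \cite{NW}. For hyperbolic groups the implication is due to Minasyan \cite{MinRes}.

The stable subgroups of a mapping class group are its convex cocompact subgroups \cite{DT}, and Reid has asked whether these are separable \cite[Question 3.5]{Reid}. We obtain the following alternative.

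\begin{cor}\label{cor:mcg}
In the mapping class group of a closed orientable surface of genus at least two, either some convex cocompact subgroup maps onto every finite quotient, or every product of convex cocompact subgroups is separable.
\end{cor}

Next we relax the stability of the factors. A subgroup is stable exactly when it is Morse and hyperbolic \cite{Tran}. Neither hyperbolicity nor the MLTG property is needed for subgroups whose orbits are strongly contracting (Definition~\ref{def:contracting}).

\begin{thm}\label{thm:contracting}
Let $G$ act properly on a geodesic metric space. If every contracting subgroup of $G$ is separable, then so is every product of finitely many contracting subgroups.
\end{thm}

For two of the main classes of MLTG groups, this gives the analogue of the theorem of Mineh and Spriano for arbitrary Morse subgroups.

\begin{cor}\label{cor:morse}
Let $G$ be a CAT(0) group or a hierarchically hyperbolic group. If every Morse subgroup of $G$ is separable, then so is every product of finitely many Morse subgroups.
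\end{cor}

One may now hope that the theorem of Mineh and Spriano holds in every finitely generated group. Our last theorem shows that it does not, even for LERF groups, and that the first failure can occur at any number of factors.

\begin{thm}\label{thm:counter}
For every $n\geq 1$ there is a finitely generated torsion-free group $G$ such that
\begin{enumerate}
\item every product of $n$ finitely generated subgroups of $G$ is separable;
\item there are stable subgroups $H_0,\dots,H_n$ whose product $H_0\cdots H_n$ is a proper dense subset of $G$.
\end{enumerate}
\end{thm}

It was known that $\RZ_1$ does not imply $\RZ_2$ (see for instance \cite{MinWZ}), and that the integral Heisenberg group has $\RZ_2$ but not $\RZ_3$ \cite{LW}. We know of no earlier examples establishing the following for $n\geq3$.

\begin{cor}\label{cor:RZ}
For every $n\geq1$, property $\RZ_{n+1}$ is strictly stronger than $\RZ_n$ among finitely generated groups.
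\end{cor}

The groups in Theorem~\ref{thm:counter} are limits of small cancellation quotients, in the manner of Olshanskii \cite{Ols} and Minasyan \cite{MinHom}. The idea of forcing subgroups to have finite index while retaining chosen finite quotients appears in work of Ershov and Jaikin-Zapirain \cite{EJ}, and Osajda used cubulation to keep a direct limit residually finite \cite{Osa}. Our groups are not finitely presented, and we do not know whether finitely presented examples exist. We also leave open whether Corollary~\ref{cor:morse} holds for all MLTG groups.

\section{Preliminaries}

We write $\overline U$ for the profinite closure of $U\subseteq G$, and $N\lhd_f G$ for a normal subgroup of finite index. Thus $g\notin\overline U$ if and only if $g\notin UN$ for some $N\lhd_fG$. We will use B.~H.~Neumann's lemma that no group is a finite union of cosets of subgroups of infinite index.

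In a metric space, $\Nb_D(Y)$ is the closed $D$-neighbourhood of $Y$ and $\langle x,y\rangle_z$ is the Gromov product. A path is a \emph{$(\lambda,c)$-quasigeodesic} if each subpath, with endpoints $x$ and $y$ say, has length at most $\lambda d(x,y)+c$. Finitely generated groups carry a word metric, with $|g|=d(1,g)$. A \emph{broken geodesic labelled $(x_1,\dots,x_k)$} is a concatenation of geodesics joining $1,x_1,x_1x_2,\dots,x_1\cdots x_k$ in the Cayley graph.

\begin{defn}[Morse, stable, MLTG]
A subset $Y$ is \emph{Morse} if there is a function $M$, its \emph{gauge}, such that every $(\lambda,c)$-quasigeodesic with endpoints in $Y$ lies in $\Nb_{M(\lambda,c)}(Y)$. A family of paths is \emph{uniformly Morse} if they are quasigeodesics with common constants and all their subpaths are Morse with a common gauge.

A subgroup $H$ of a finitely generated group $G$ is \emph{stable} if the geodesics with endpoints in $H$ are uniformly Morse and lie in a fixed neighbourhood of $H$. The group $G$ has the \emph{MLTG property} if for all $M,\lambda,c$ there is $L$ such that the paths whose subpaths of length at most $L$ are all $M$-Morse $(\lambda,c)$-quasigeodesics form a uniformly Morse family.
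\end{defn}

We freely use the fact that uniformly Morse geodesics remain so when their endpoints are moved a bounded distance.

\begin{lemma}\label{lem:stable}
Let $H$ and $K$ be stable subgroups of a finitely generated group $G$.
\begin{enumerate}
\item Conjugates of $H$, subgroups commensurable with $H$, and cyclic subgroups of $H$ are stable. If $H$ is infinite, it has an element of infinite order.
\item If $f\in G$ has infinite order, then only finitely many cosets $tH$ are preserved by a nontrivial power of $f$.
\item If $H\cap K=1$, then $\langle h,k\rangle_1$ is bounded for $h\in H$ and $k\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is standard, as $H$ is undistorted and hyperbolic \cite{DT}. Any finitely many of the cosets in (2) have infinite common stabiliser, so (2) holds because stable subgroups have finite height \cite{AMST}. Part (3) is a case of \cite[Lemma 2.9]{MS}.
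\end{proof}

\begin{lemma}[{\cite[Lemma 2.6]{MS}}]\label{lem:concat}
In an MLTG group, for each gauge $M$ and each $\varepsilon$ there is $B$ such that the following paths are uniformly Morse: the concatenations of $M$-Morse geodesics $[a_0,a_1],\dots,[a_{k-1},a_k]$ with all $\langle a_{i-1},a_{i+1}\rangle_{a_i}\leq\varepsilon$, in which every segment other than the first and last is longer than $B$.
\end{lemma}

Suppose that $\langle f\rangle$ is infinite and stable. By Lemma~\ref{lem:stable}(2), it has finite index in the subgroup
\[
E(f)=\{t\in G: t\langle f\rangle t^{-1}\cap\langle f\rangle\neq1\}.
\]
Call $\Sigma\subseteq G$ \emph{transverse} to $f$ if the broken geodesics labelled $(f^i,x,f^j)$, with $x\in\Sigma$ and $i,j\in\ZZ$, are uniformly Morse. Finite unions of transverse sets are transverse.

\begin{lemma}\label{lem:transverse}
Let $G$ have the MLTG property and let $\langle f\rangle$ be infinite and stable.
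\begin{enumerate}
\item Every finite subset of $G\setminus E(f)$ is transverse to $f$.
\item If $H$ is stable and $\langle f\rangle$ meets both $aHa^{-1}$ and $b^{-1}Hb$ trivially, then $aHb\setminus E(f)$ is transverse to $f$.
\item If $\Sigma$ is transverse to $f$, then there is $m_*$ such that the broken geodesics labelled $(f^{m_0},x_1,f^{m_1},\dots,x_k,f^{m_k})$, with all $x_i\in\Sigma$ and with $|m_i|\geq m_*$ for $0<i<k$, are uniformly Morse.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\notin E(f)$. Lemma~\ref{lem:stable}(3), applied to $\langle f\rangle$ and $x\langle f\rangle x^{-1}$, bounds $\langle f^{-i},xf^j\rangle_1$. By Lemma~\ref{lem:concat}, the broken geodesics labelled $(f^i,xf^j)$ are uniformly Morse. Those labelled $(f^i,x,f^j)$ are bounded perturbations of them, which gives (1).

For $x\in aHb$, the geodesics $[1,x]$ are uniformly Morse, $x$ is uniformly close to $aHa^{-1}$, and $x^{-1}$ is uniformly close to $b^{-1}Hb$. Hence $\langle f^{-i},x\rangle_1$ and $\langle x^{-1},f^j\rangle_1$ are bounded. Lemma~\ref{lem:concat} deals with all but finitely many $x$, and (1) deals with the rest. This proves (2).

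Given $L$, if $m_*$ is large then each subpath of length at most $L$ of a path in (3) lies in a translate of a broken geodesic labelled $(f^i,x,f^j)$ with $x\in\Sigma$. So (3) follows from the MLTG property.
\end{proof}

For the rest of this section, $G$ acts by isometries on a geodesic space $X$ with basepoint $o$. The action is \emph{proper}, meaning that $\{g:d(o,go)\leq R\}$ is finite for every $R$.

\begin{lemma}\label{lem:coarse}
For $A,B\leqslant G$, $\gamma\in G$ and $D\geq0$, there is $D'$ with
\[
\Nb_D(Ao)\cap\Nb_D(\gamma Bo)\subseteq\Nb_{D'}\big((A\cap\gamma B\gamma^{-1})o\big).
\]
For fixed $A,B,D$, the diameter of the left side is uniformly bounded over all $\gamma$ with $A\cap\gamma B\gamma^{-1}=1$.
\end{lemma}

\begin{proof}
For $(a,b)\in A\times B$ with $d(ao,\gamma bo)\leq2D$, the element $a^{-1}\gamma b$ takes finitely many values. If $(a,b)$ and $(a',b')$ give the same value, then $a'a^{-1}\in A\cap\gamma B\gamma^{-1}$. This proves the inclusion. The last assertion follows since the left side is nonempty for only finitely many double cosets $A\gamma B$.
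\end{proof}

\begin{defn}[Contracting]\label{def:contracting}
Let $C>0$. A nonempty set $Y\subseteq Go$ is \emph{$C$-contracting} if, whenever a geodesic $[z,z']$ is at distance at least $C$ from $Y$, any points of $Y$ nearest to $z$ and to $z'$ are at most $C$ apart. A subgroup $H$ is \emph{contracting} if $Ho$ is $C$-contracting for some $C$.
\end{defn}

This is one of the standard equivalent forms of strong contraction, and it is invariant under finite Hausdorff distance; see \cite{ACT,ACGH}. In particular, conjugates of contracting subgroups are contracting.

\begin{lemma}\label{lem:gate}
Let $Y$ be $C$-contracting, let $y\in Y$, and let $p$ be a point of $Y$ nearest to $z\in X$. If $w$ is the point of a geodesic $[z,y]$ with $d(z,w)=d(z,Y)$, then $d(p,w)\leq4C$ and $[w,y]\subseteq\Nb_{4C}(Y)$. In particular,
\[
d(p,y)\leq d(z,y)-d(z,Y)+4C.
\]
\end{lemma}

\begin{proof}
Let $u$ be the first point of $[z,y]$ in $\Nb_C(Y)$. Then $d(p,u)\leq2C$, and so $d(u,w)\leq2C$. Every excursion of $[u,y]$ outside $\Nb_C(Y)$ has length at most $3C$. The assertions follow.
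\end{proof}

The next lemma replaces the combination theorem for stable subgroups that is used in \cite{MS}. Its proof is a variant of the usual argument with the Behrstock inequality, allowing unbounded intersections.

\begin{lemma}\label{lem:tree}
Let $T$ be a tree. Assign a $C$-contracting set $Y_v\subseteq Go$ to each vertex $v$, and a nonempty set $Z_e\subseteq Y_v\cap Y_w$ to each edge $e=vw$, so that
\[
\Nb_{4C}(Y_v)\cap\Nb_{4C}(Y_w)\subseteq\Nb_B(Z_e).
\]
Put $D=B+4C$, and suppose that $d(Z_e,Z_{e'})>2D+C$ for all distinct adjacent edges $e,e'$. Then
\begin{enumerate}
\item $Y=\bigcup_vY_v$ is contracting;
\item if $e$ is the first edge of the path from $v$ to $w\neq v$, then $d(y,Z_e)\leq d(y,y')+D+4C$ for all $y\in Y_v$ and $y'\in Y_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a reduced path in $T$ with vertex sets $Y_0,\dots,Y_k$ and edge sets $Z_1,\dots,Z_k$. Let $\pi_j(z)$ denote any point of $Y_j$ nearest to $z$. We claim that
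\begin{equation}\label{eq:proj}
d(z,Y_0)\leq d(z,Y_1)\quad\Longrightarrow\quad\pi_j(z)\in\Nb_D(Z_j)\ \text{ for }1\leq j\leq k.
\end{equation}
Take a geodesic from $z$ to a point of $Z_1$. By Lemma~\ref{lem:gate}, its point at distance $d(z,Y_1)$ from $z$ is within $4C$ of both $Y_0$ and $\pi_1(z)$. Hence $\pi_1(z)\in\Nb_D(Z_1)$. If $d(z,Y_2)\leq d(z,Y_1)$, the same argument would give $\pi_1(z)\in\Nb_D(Z_2)$, which is impossible. So $d(z,Y_1)<d(z,Y_2)$, and \eqref{eq:proj} follows by induction.

Applying \eqref{eq:proj} to $y'$ and the path from $w$ to $v$, we see that a point of $Y_v$ nearest to $y'$ lies in $\Nb_D(Z_e)$. Lemma~\ref{lem:gate} now gives (2).

For (1), let $[z,z']$ be at distance at least $C$ from $Y$, so that $d(\pi_j(z),\pi_j(z'))\leq C$ for all $j$. Let $p,p'$ be points of $Y$ nearest to $z,z'$, and choose the path so that $p\in Y_0$ and $p'\in Y_k$. If $k\geq2$, then \eqref{eq:proj} gives $\pi_1(z)\in\Nb_D(Z_1)$ and $\pi_1(z')\in\Nb_D(Z_2)$, a contradiction. If $k=0$, then $d(p,p')\leq C$. If $k=1$, then $\pi_0(z')\in\Nb_D(Z_1)$, so $d(p,y)\leq D+C$ for some $y\in Z_1$. Thus $d(z,y)\leq d(z,Y_1)+D+C$, and Lemma~\ref{lem:gate} gives $d(\pi_1(z),y)\leq D+5C$. Therefore $d(p,p')\leq2D+7C$.
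\end{proof}

\section{Separability of products}

We begin with Theorem~\ref{thm:engulf}. Starting from a stable subgroup that is not separable, we will assemble several of its conjugates into a proper stable subgroup whose closure contains a generating set of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:engulf}]
Clearly (3) implies (1), and (2) implies (3) by \cite[Theorem 1.1]{MS}. Suppose that $G$ is residually finite and that a stable subgroup $H$ is not separable. We must find a proper dense stable subgroup. Note that $H$ is infinite and of infinite index.

Choose $f_0\in H$ of infinite order. The virtually cyclic group $E(f_0)$ has finitely many conjugacy classes of torsion elements, so there is $N\lhd_fG$ such that $N\cap E(f_0)$ is torsion-free, hence infinite cyclic. Replace $f_0$ by a generator of this group. Replace $H$ by $H\cap N$, which is still not separable. Now $\overline H\leqslant N$, and $E(f)\cap N=\langle f\rangle$ for every conjugate $f$ of $f_0$.

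\medskip
\underline{\emph{Step 1:}} There are $g\in\overline H\setminus H$ and a conjugate $f$ of $f_0$ such that
\begin{equation}\label{eq:omega}
\Omega\cap\langle f\rangle=\{1\},\qquad\text{where }\Omega=H\cup Hg\cup g^{-1}H\cup g^{-1}Hg.
\end{equation}

Take any $g\in\overline H\setminus H$. By Lemma~\ref{lem:stable}(2), the elements $t$ for which $t^{-1}\langle f_0\rangle t$ meets $H$ or $g^{-1}Hg$ nontrivially form a finite union of cosets of these two subgroups. By Neumann's lemma there is a conjugate $f$ of $f_0$ such that $\langle f\rangle$ meets both trivially. If $\langle f\rangle\cap Hg$ is empty, we are done.

Otherwise $f^k\in\overline H$ for some $k\neq0$. The set $H\setminus\{1\}$ is transverse to $f$ by Lemma~\ref{lem:transverse}(2). So by Lemma~\ref{lem:transverse}(3), $\langle H,f^m\rangle=H*\langle f^m\rangle$ for a large multiple $m$ of $k$. Fix $h\in H\setminus\{1\}$, replace $g$ by $f^m$, and then replace $f$ by $hfh^{-1}$. An element of $\Omega\cap\langle f\rangle$ now lies in $H*\langle g\rangle$ and commutes with $hgh^{-1}$, so it has the form $hg^jh^{-1}$. Comparing normal forms with those of the elements of $\Omega$ gives $j=0$.

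\medskip
\underline{\emph{Step 2:}} Construction of a dense subgroup.

Let $S$ be a finite generating set of $G$. As $E(f)$ has infinite index, we can choose $t_s,t_s'\in G$ for $s\in S$, lying in $2|S|$ distinct left cosets of $E(f)$, with $t_s^{-1}st_s'\notin E(f)$. Let $\Theta$ be the set of these $2|S|$ elements. Since $\Omega\subseteq N$, Lemma~\ref{lem:transverse} and \eqref{eq:omega} show that
\[
\Sigma=(\Omega\setminus\{1\})\cup\{t^{-1}t':t,t'\in\Theta,\ t\neq t'\}\cup\{(t_s^{-1}st_s')^{\pm1}:s\in S\}
\]
is transverse to $f$. For a large integer $m$, put
\[
u_s=t_sf^m,\qquad v_s=t_s'f^m,\qquad z_s=(u_sgu_s^{-1})\,s\,(v_sg^{-1}v_s^{-1}).
\]
Let $J$ be generated by the elements $z_s$ and the subgroups $u_sHu_s^{-1}$ and $v_sHv_s^{-1}$, for $s\in S$. Since $g\in\overline H$, the subgroup $\overline J$ contains $u_sgu_s^{-1}$ and $v_sgv_s^{-1}$. It therefore contains $S$, and $J$ is dense.

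\medskip
\underline{\emph{Step 3:}} For large $m$, the subgroup $J$ is proper and stable.

Write $j\in J\setminus\{1\}$ as a shortest product of \emph{letters}, a letter being some $z_s^{\pm1}$ or a nontrivial element of one of the $2|S|$ conjugates of $H$. Expand each letter, and cancel the terms $u_s^{-1}u_s$ and $v_s^{-1}v_s$ that arise between consecutive letters. Cancellation brings together only products of the form $hg$, $g^{-1}h$ or $g^{-1}hg$ with $h\in H\setminus\{1\}$. Indeed, $g^{-1}g$ could come only from two consecutive mutually inverse letters. Hence
\[
j=t\,f^mx_1f^{-m}x_2f^m\cdots x_kf^{-m}\,t'^{-1},\qquad t,t'\in\Theta,\quad x_i\in\Sigma.
\]
By Lemma~\ref{lem:transverse}(3), the corresponding broken geodesics from $t$ to $jt'$ are uniformly Morse, with constants independent of $m$. Their length is at least $2|f^m|$, so for large $m$ we always have $|j|>1$. Thus $J\neq G$.

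Fix such an $m$. Each vertex of the broken geodesic is uniformly close to an initial product of letters of $j$. Each segment either has bounded length, or has both endpoints uniformly close to a coset in $J$ of one of our conjugates of $H$. As these conjugates are stable, the whole path lies in a fixed neighbourhood of $J$. It follows that the geodesics $[1,j]$ are uniformly Morse and lie in a fixed neighbourhood of $J$. So $J$ is stable.
\end{proof}

The proofs in \cite{MinGFERF,MS} pass to a subgroup generated by finite index subgroups of two of the factors. For contracting subgroups it is convenient to do this with all the factors at once.

\begin{proof}[Proof of Theorem~\ref{thm:contracting}]
We induct on the number $n$ of factors, the case $n=1$ being the hypothesis. Let $n\geq2$, let the orbits $H_1o,\dots,H_no$ be $C$-contracting, and suppose that $g$ lies in the closure of $H_1\cdots H_n$ but not in this set. Put $I_i=H_i\cap H_{i+1}$. By Lemma~\ref{lem:coarse} there is $B$ with
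\[
\Nb_{4C}(H_io)\cap\Nb_{4C}(H_{i+1}o)\subseteq\Nb_B(I_io)\qquad(1\leq i<n).
\]
Let $D=B+4C$ and $L=d(o,go)+2D+4C$. Call $b\in G$ \emph{short} if $d(o,bo)\leq L$. There are finitely many short elements.

Each $I_i$ is separable. For $b\in H_i$, the set $H_1\cdots H_{i-1}bH_{i+1}\cdots H_n$ omits $g$, and it is separable because it is a translate of a product of $n-1$ contracting subgroups. So there is $N\lhd_fG$ such that, for all $i$ and all short $b$,
\begin{align}
b\in I_iN&\ \Longrightarrow\ b\in I_i,\label{eq:a}\\
b\in H_i&\ \Longrightarrow\ g\notin H_1\cdots H_{i-1}bH_{i+1}\cdots H_nN.\label{eq:b}
\end{align}

Let $H_i'=H_i\cap N$. The product $H_1\cdots H_n$ is a finite union of sets $H_1'h_1\cdots H_n'h_n$ with $h_i\in H_i$. Fix one whose closure contains $g$; in particular $g\in h_1\cdots h_nN$. Put $a_0=1$, $a_i=h_1\cdots h_i$, and
\[
A_i=a_{i-1}H_i'a_{i-1}^{-1}=a_iH_i'a_i^{-1},\qquad C_i=A_i\cap A_{i+1}=a_i(I_i\cap N)a_i^{-1}.
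\]
With $J=\langle A_1,\dots,A_n\rangle$, we have $H_1'h_1\cdots H_n'h_n=A_1\cdots A_na_n\subseteq Ja_n$. Hence $g\in\overline Ja_n$.

Let $T$ be the Bass--Serre tree of $A_1*_{C_1}\cdots*_{C_{n-1}}A_n$, and let this group act on $X$ through its quotient $J$. Assign the set $ja_iH_io=ja_{i-1}H_io$ to the vertex $jA_i$, and the set $ja_iI_io$ to the edge $jC_i$. To apply Lemma~\ref{lem:tree}, it suffices to show that the sets assigned to distinct adjacent edges are more than $L$ apart. Suppose not. Up to translation there are two cases.

\medskip
\underline{\emph{Case 1:}} The edges are $C_i$ and $a_iya_i^{-1}C_i$, with $y\in(H_i'\cup H_{i+1}')\setminus I_i$.

Their sets are $a_iI_io$ and $a_iyI_io$, so $I_iyI_i$ contains a short element. This element lies in $I_iN\setminus I_i$, contrary to \eqref{eq:a}.

\medskip
\underline{\emph{Case 2:}} The edges are $C_{i-1}$ and $a_{i-1}ya_{i-1}^{-1}C_i$, with $y\in H_i'$.

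Their sets are $a_{i-1}I_{i-1}o$ and $a_{i-1}yh_iI_io$, so there is a short $b\in I_{i-1}yh_iI_i\subseteq H_i$. Then $h_i\in I_{i-1}bI_iN$. As $g\in h_1\cdots h_nN$, this contradicts \eqref{eq:b}.

\medskip
The union of the vertex sets consists of finitely many $J$-orbits, so $J$ is contracting by Lemma~\ref{lem:tree}(1). It is therefore separable, and $g\in Ja_n$. Thus $go$ lies in the set of some vertex $jA_n$, while $o$ lies in the set of the vertex $A_1$. The first edge from $A_1$ towards $jA_n$ has set $yh_1I_1o$ for some $y\in H_1'$. By Lemma~\ref{lem:tree}(2) there is a short $b\in yh_1I_1$. Then $g\in bH_2\cdots H_nN$, again contradicting \eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mcg}]
Mapping class groups are residually finite \cite{Gro} and have the MLTG property \cite{RST}, so Theorem~\ref{thm:engulf} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morse}]
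The group $G$ acts properly and coboundedly on a space that is CAT(0) or, by \cite{HHP}, injective. In such spaces a subset is Morse if and only if it is strongly contracting \cite{Cas,SZ}. As the orbit map is a quasi-isometry, the Morse subgroups are exactly the contracting ones, and Theorem~\ref{thm:contracting} applies.
\end{proof}

\section{Non-separable products}

In this section we prove Theorem~\ref{thm:counter}. Call a group \emph{admissible} if it is hyperbolic and comes with a free cocompact action on a CAT(0) cube complex whose hyperplane stabilisers are free groups. Admissible groups are torsion-free. Their hyperplane stabilisers are quasiconvex and fall into finitely many conjugacy classes. They are virtually special \cite{Agol}, so their quasiconvex subgroups are separable \cite{HW}, and hence so are products of quasiconvex subgroups \cite{MinGFERF}.

A subgroup $J$ is \emph{virtually conjugate into} $P$ if a finite index subgroup of $J$ lies in a conjugate of $P$. A family $(P_i)$ of subgroups is \emph{malnormal} if $P_i\cap tP_jt^{-1}\neq1$ implies $i=j$ and $t\in P_i$. All quotients of a group with a given generating set are equipped with the image of that set.

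The following proposition makes one subgroup have finite index, while preserving a given finite quotient and the geometry of finitely many other subgroups.

\begin{prop}\label{prop:quotient}
Let $\Gamma$ be admissible, with a fixed finite generating set. Let $N\lhd_f\Gamma$ and $k\geq1$. Let $\PP$ be a finite set of quasiconvex subgroups that includes a conjugate of every hyperplane stabiliser. Suppose that $J\leqslant\Gamma$ is not cyclic and is not virtually conjugate into any member of $\PP$. Then there is an epimorphism $\pi\colon\Gamma\to\Gamma'$ onto an admissible group such that
\begin{enumerate}
\item[(a)] $\ker\pi\leqslant N$ and $\pi(N)\leqslant\pi(J)$;
\item[(b)] if $p_1,\dots,p_k\in\bigcup\PP$, then any word that is a $(k,k)$-quasigeodesic in $\Gamma'$ and represents $\pi(p_1\cdots p_k)$ represents $p_1\cdots p_k$ in $\Gamma$;
\item[(c)] malnormal subfamilies of $\PP$ have malnormal images.
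\end{enumerate}
In particular, each member of $\PP$ embeds in $\Gamma'$ as a quasiconvex subgroup.
\end{prop}

The last sentence follows by applying (b) to geodesic words. The proof of the proposition relies on two results from small cancellation theory.

A set $\RR$ of words, closed under inversion and cyclic shifts, satisfies \emph{$C(\varepsilon,\mu,\rho)$} over $\Gamma$ if its members are geodesic of length at least $\rho$ and the following holds. Whenever prefixes $U,U'$ of $R,R'\in\RR$ satisfy $U'=YUZ$ in $\Gamma$, with $|Y|,|Z|\leq\varepsilon$ and $|U|\geq\mu|R|$, we have $YRY^{-1}=R'$ in $\Gamma$.

\begin{lemma}[{Olshanskii; see \cite[Lemma 4.6]{OOS}}]\label{lem:green}
For a hyperbolic group $\Gamma$ there is $\varepsilon$ such that the following holds for all $0<\mu\leq1/100$ and all $\rho$ sufficiently large in terms of $\mu$. If a finite set $\RR$ satisfies $C(\varepsilon,\mu,\rho)$ and has normal closure $K$, then $\Gamma/K$ is hyperbolic. Moreover, every geodesic word representing a nontrivial element of $K$ has a subword equal in $\Gamma$ to $YUZ$, where $|Y|,|Z|\leq\varepsilon$ and $U$ is a prefix of some $R\in\RR$ with $|U|>(1-23\mu)|R|$.
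\end{lemma}

Now let $\Gamma$ act freely and cocompactly on a CAT(0) cube complex $X$. Let $Y_j\to\Gamma\backslash X$ be finitely many local isometries of compact cube complexes, and let $K$ be the normal closure of the groups $\pi_1Y_j$. A \emph{piece} in $Y_j$ is the intersection of a lift $\widetilde Y_j\subseteq X$ with a different lift of some $Y_i$, or with the carrier of a hyperplane disjoint from $\widetilde Y_j$.

\begin{thm}[{Futer--Wise \cite[Theorem 3.5]{FW}}]\label{thm:FW}
Suppose that each $Y_j$ deformation retracts to a closed combinatorial geodesic $\omega_j$, and that $\pi_1Y_j$ is a maximal cyclic subgroup of $\Gamma$. Suppose that each hyperplane of $Y_j$ has embedded carrier and contractible complement. Suppose finally that these carriers, and all pieces in $Y_j$, have diameter less than $1/20$ of the length of $\omega_j$. Then $\Gamma/K$ acts freely and cocompactly on the CAT(0) cube complex dual to a system of walls in $K\backslash X$.
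\end{thm}

We need the description of the walls given in the proof in \cite{FW}. After $X$ has been cubically subdivided, they are the classes of hyperplanes of $K\backslash X$ under the equivalence relation generated by being dual to antipodal edges of a lift of some $\omega_j$.

The relators in Proposition~\ref{prop:quotient} will be built from the following subgroup; compare \cite{MinSub}.

\begin{lemma}\label{lem:M}
Under the hypotheses of Proposition~\ref{prop:quotient}, $J\cap N$ contains a free subgroup $M$ of rank two that is quasiconvex and malnormal in $\Gamma$ and meets every conjugate of every member of $\PP$ trivially.
\end{lemma}

\begin{proof}
The subgroup $J\cap N$ satisfies the same hypotheses as $J$, so assume that $J\leqslant N$. Choose $a\in J\setminus\{1\}$. The set $\mathcal D$ of cosets $\gamma P$, with $P\in\PP$, that are preserved by a nontrivial power of $a$ is finite by Lemma~\ref{lem:stable}(2). Their stabilisers in $J$ have infinite index, as does $J\cap E(a)$. Neumann's lemma gives $t\in J\setminus E(a)$ with $t\mathcal D\cap\mathcal D=\emptyset$. Put $b=tat^{-1}$. Every conjugate of a member of $\PP$ then meets $\langle a\rangle$ or $\langle b\rangle$ trivially.

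For large $p$, the elements $a^p$ and $b^p$ freely generate a free group, and reduced words in them label quasigeodesics with constants independent of $p$. Let $M_0$ be its commutator subgroup. Any nontrivial element of $M_0$ has a conjugate that translates along such a quasigeodesic line through $a^{\pm p}$, $1$ and $b^{\pm p}$, for some choice of signs. If this conjugate lay in $\gamma P\gamma^{-1}$, the line would be uniformly close to $\gamma P$. For large $p$ this contradicts Lemma~\ref{lem:coarse}. So $M_0$ meets all conjugates of members of $\PP$ trivially.

Finally, every non-cyclic subgroup of a torsion-free hyperbolic group contains a free subgroup of rank two that is quasiconvex and malnormal in the ambient group \cite[Theorem C]{Kap}. Apply this to $M_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
Let $X$ be the given cube complex, with its $\ell^1$ metric and a base vertex $o$. It is a hyperbolic space. Each hyperplane of a cubical subdivision of $X$ lies in the carrier of a parallel hyperplane of $X$, whose stabiliser contains its own. After subdividing once, we may therefore assume that every nontrivial element of $\Gamma$ has a combinatorial geodesic axis \cite{Hag}.

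Let $M=\langle x,y\rangle$ be given by Lemma~\ref{lem:M}. Let $c_1,\dots,c_q$ be the members of a finite generating set of $N$ that lie outside $M$; if there are none, take $\pi$ to be the identity. For a large integer $m$, put
\[
w_j=xy^{jm+1}xy^{jm+2}\cdots xy^{jm+m},\qquad r_j=c_jw_j\qquad(1\leq j\leq q).
\]
Let $K$ be the normal closure of the $r_j$ and let $\Gamma'=\Gamma/K$. Then (a) holds.

Below, \emph{uniformly} means with constants independent of $m$, and asymptotic notation refers to $m\to\infty$. The \emph{overlap} of two subsets of $X$ is the diameter of the intersection of their $D$-neighbourhoods. Each estimate on overlaps holds for every fixed $D$.

\medskip
\underline{\emph{Step 1:}} Overlaps of axes.

Consider the line through the points $r_j^io$, $i\in\ZZ$, labelled $\cdots c_jw_jc_jw_j\cdots$. It consists of \emph{blocks} labelled $w_j$, joined by paths of bounded length. Each block is the image of a geodesic in the Cayley tree of a coset of $M$, so it is a uniform quasigeodesic. Consecutive blocks lie in distinct cosets, as $c_j\notin M$. Distinct cosets of $M$ have uniformly bounded overlap, by malnormality and Lemma~\ref{lem:coarse}. So for large $m$ the line is a uniform quasigeodesic, and it is uniformly close to a chosen combinatorial axis $A_j$ of $r_j$.

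From now on an \emph{axis} means a translate $A=\gamma A_j$. We write $\|A\|$ for the translation length of $r_j$, which lies between two positive multiples of $m^2$. We claim that
\begin{enumerate}
\item[(i)] an axis has overlap $O(1)$ with each set $\gamma Po$, $P\in\PP$, and hence with each hyperplane;
\item[(ii)] $A_j$ and $\gamma A_{j'}$ have overlap $O(m)$, unless $j=j'$ and $\gamma\in\langle r_j\rangle$.
\end{enumerate}

The sets involved are uniformly quasiconvex, so a long overlap means that they fellow travel along a long segment. Hence (i) follows from the corresponding bound for blocks, which holds by Lemmas~\ref{lem:M} and~\ref{lem:coarse}.

Suppose that the overlap in (ii) exceeds a sufficiently large multiple of $m$. Then a block of one line and a block of the other lie in the same coset of $M$, and they share a segment in its Cayley tree long enough to contain a subword $xy^ix$. The words $w_1,\dots,w_q$ are positive, and such a subword occurs only once among all of them. So $j=j'$ and the two blocks coincide, which gives $\gamma\in\langle r_j\rangle$. This proves (ii). In particular, $\langle r_j\rangle$ is the stabiliser of $A_j$ and is a maximal cyclic subgroup.

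Represent the conjugacy class of each $r_j$ by a shortest word, and let $\RR$ consist of the cyclic shifts of these words and their inverses. The periodic lines they label are local geodesics at a large scale. They are therefore uniform quasigeodesics, and their images in $X$ are uniformly close to axes. By (ii), $\RR$ satisfies $C(\varepsilon,\mu,\rho)$ for any fixed parameters once $m$ is large. Apply Lemma~\ref{lem:green} with $\mu$ tending slowly to zero. We find that $\Gamma'$ is hyperbolic and that
\begin{enumerate}
\item[(iii)] for all $z\in K\setminus\{1\}$ and $p\in X$, a uniform neighbourhood of $[p,zp]$ contains a segment $\sigma$ of an axis $A$ of length $\|A\|-o(m^2)$.
\end{enumerate}
The images in $K\backslash X$ of the endpoints of $\sigma$ are at distance $o(m^2)$.

\medskip
\underline{\emph{Step 2:}} Proof of (b) and (c).

Consider a loop in the Cayley graph of $\Gamma'$ with at most $k+3$ sides, of two kinds. A side of the first kind is labelled by a geodesic word of $\Gamma$ representing an element of $\bigcup\PP$. Sides of the second kind are $(k,k)$-quasigeodesics in $\Gamma'$, and any two of them are more than $m^3$ apart. We claim that for large $m$ the label of every such loop is trivial in $\Gamma$.

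If not, lift the loop to a path from $1$ to some $z\in K\setminus\{1\}$ and map it to $X$. Its sides are uniform quasigeodesics, so the segment $\sigma$ in (iii) is uniformly close to their union. Since $\sigma$ has length $O(m^2)$, it comes close to at most one side of the second kind. By (i), the sides of the first kind account for a bounded part of $\sigma$. So one side of the second kind passes uniformly close to both endpoints of $\sigma$. It then has a subpath of length at least a fixed positive multiple of $m^2$ whose endpoints are at distance $o(m^2)$ in $\Gamma'$. This is impossible for large $m$, which proves the claim.

Part (b) is the case of the claim with one side of the second kind. For (c), suppose that $\pi(tht^{-1})=\pi(h')$, where $h\in P\setminus\{1\}$, $h'\in P'$ and $P,P'\in\PP$. We may choose $t$ to be represented by a word that is geodesic in $\Gamma'$. By (b), $\pi(h)$ has infinite order. So for large $p$, the sides labelled $t^{\pm1}$ in the loop $th^pt^{-1}h'^{-p}$ are more than $m^3$ apart. The claim gives $th^pt^{-1}=h'^p$ in $\Gamma$, and (c) follows.

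\medskip
\underline{\emph{Step 3:}} The group $\Gamma'$ is admissible.

The cubical convex hull of $A_j$ is spanned by the geodesics between vertices of $A_j$, so it lies in a uniform neighbourhood of $A_j$. Let $Y_j$ be its quotient by $\langle r_j\rangle$. This is compact and deformation retracts to $\langle r_j\rangle\backslash A_j$. By (i) and (ii), the pieces and the hyperplane carriers of the hull have diameter $O(m)$. In particular, the carriers embed in $Y_j$. The complement of a hyperplane in $Y_j$ is homeomorphic to the convex region of the hull between two consecutive lifts of it, so it is contractible. Thus Theorem~\ref{thm:FW} applies for large $m$, and it remains to show that the stabilisers of the walls are free.

Pass to the subdivision used to define the walls, keeping the metric. Define a graph $T$ whose vertices are the $K$-orbits of hyperplanes of $X$. Its half-edges are the $K$-orbits of pairs $(A,e)$, where $e$ is an edge of the axis $A$. The half-edge $(A,e)$ is attached to the hyperplane dual to $e$, and it is paired with $(A,e')$, where $e'$ is at distance $\|A\|/2$ from $e$ along $A$. The walls correspond to the components of $T$.

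Stabilisers of axes lie in $K$, so $\Gamma'$ acts on $T$ without inversions and with trivial edge stabilisers. The vertex stabilisers are images of hyperplane stabilisers of $X$, so they are free by (b). By Bass--Serre theory, it suffices to show that $T$ is a forest.

Suppose that $T$ has a reduced cycle. It lifts to a path $\alpha_1\beta_1\cdots\alpha_s\beta_s$ in $X$ from a point $p$ to $zp$, with $z\in K$. Here $\alpha_i$ is a segment of length $\|B_i\|/2$ in an axis $B_i$, and $\beta_i$ is a geodesic in a hyperplane. We have $B_i\neq B_{i+1}$, because the cycle is reduced and an axis crosses a hyperplane at most once.

By (i) and (ii), $\alpha_i$ has overlap $O(m)$ with every $\beta_j$ and with $\alpha_{i\pm1}$. Replace each $\alpha_i\beta_i$ by a geodesic. We obtain a broken geodesic whose segments have length at least a positive multiple of $m^2$ and whose Gromov products at the corners are $O(m)$. The usual estimate for such paths in a hyperbolic space shows that $z\neq1$. It also shows that $[p,zp]$ is a concatenation $\alpha_1'\beta_1'\cdots\alpha_s'\beta_s'$, where $\alpha_i'$ is uniformly close to $\alpha_i$ and has length $\|B_i\|/2-O(m)$, and $\beta_i'$ is uniformly close to $\beta_i$ apart from end segments of length $O(m)$.

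By (iii), a subsegment $\tau$ of $[p,zp]$ of length $\|A\|-o(m^2)$ is uniformly close to an axis $A$. By (i) and (ii), $\tau$ meets each $\beta_i'$, and each $\alpha_i'$ with $B_i\neq A$, in length $O(m)$. So $\tau$ contains no whole $\alpha_i'$ with $B_i\neq A$. As consecutive axes are distinct, $\tau$ meets at most one $\alpha_i'$ with $B_i=A$, and a bounded number of the other segments. Its length is thus at most $\|A\|/2+O(m)$, a contradiction for large $m$.
\end{proof}

We will use the proposition in two ways. It makes large subgroups have finite index, and it supplies auxiliary quotients in which the product of the $H_i$ is the whole group. The second use is possible because $n$ small subgroups cannot account for all $n+1$ of the $H_i$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $H_0,\dots,H_n$ be fundamental groups of closed orientable surfaces of genus two, and let $F=H_0*\cdots*H_n$, with a fixed finite generating set. A wedge of nonpositively curved square-tiled surfaces shows that $F$ is admissible. Let $g=a_1a_0$, where $a_0\in H_0$ and $a_1\in H_1$ are nontrivial elements that we include among the generators. Then $g\notin H_0\cdots H_n$.

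Enumerate by $k\geq1$ all tuples $(x;K_1,\dots,K_n)$, where $x\in F$ and the $K_j$ are finitely generated subgroups of $F$. We use the same symbols for elements and subgroups of $F$ and for their images in quotients. We will construct epimorphisms $F=\Gamma_1\to\Gamma_2\to\cdots$ and finite index normal subgroups $F=N_1\geqslant N_2\geqslant\cdots$ of $F$ such that
\begin{enumerate}
\item[(I)] $\Gamma_k$ is admissible, the $H_i$ embed in it as a malnormal family of quasiconvex subgroups, and $g\notin H_0\cdots H_n$ in $\Gamma_k$;
\item[(II)] $N_k$ contains the kernel of $F\to\Gamma_k$, and $H_0\cdots H_nN_k=F$.
\end{enumerate}
Both conditions hold for $k=1$.

Suppose that $\Gamma_k$ and $N_k$ are given, and let $\mathcal W$ be a finite set of conjugacy representatives of the hyperplane stabilisers of $\Gamma_k$. Call a finitely generated subgroup of $\Gamma_k$ \emph{small} if it is cyclic or virtually conjugate into a member of $\mathcal W\cup\{H_0,\dots,H_n\}$. Finitely generated subgroups of free groups and surface groups are quasiconvex in them, so small subgroups are quasiconvex in $\Gamma_k$. The $H_i$ form a malnormal family and are not virtually free. Hence no $H_i$ is virtually conjugate into a member of $\mathcal W$, and
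\begin{equation}\label{eq:small}
\text{at most one $H_i$ is virtually conjugate into a given small subgroup.}
\end{equation}
Let $(x;K_1,\dots,K_n)$ be the $k$th tuple.

\medskip
\underline{\emph{Case 1:}} Some $K_j$ is not small in $\Gamma_k$.

Apply Proposition~\ref{prop:quotient} to $\Gamma_k$ with $J=K_j$, $N=N_k$, $\PP=\mathcal W\cup\{H_0,\dots,H_n\}$ and parameter $k+n$. Let $\Gamma_{k+1}$ be the resulting quotient, and put $N_{k+1}=N_k$. Condition (II) persists by (a). Condition (I) persists by (b) and (c), since the word $a_1a_0$ is always a $(2,2)$-quasigeodesic. In $\Gamma_{k+1}$, the subgroup $K_j$ contains $N_k$.

\medskip
\underline{\emph{Case 2:}} Every $K_j$ is small in $\Gamma_k$.

Put $\Gamma_{k+1}=\Gamma_k$. If $x\in K_1\cdots K_n$ in $\Gamma_k$, put $N_{k+1}=N_k$. Otherwise, use \eqref{eq:small} to choose $i$ such that $H_i$ is virtually conjugate into none of $K_1,\dots,K_n$. Apply Proposition~\ref{prop:quotient} with $J=H_i$, $N=N_k$, $\PP=\mathcal W\cup\{K_1,\dots,K_n\}$ and parameter $n+|x|$, and call the resulting quotient $\Gamma'$.

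By (b), we have $x\notin K_1\cdots K_n$ in $\Gamma'$, and the $K_j$ are quasiconvex there. As $\Gamma'$ is admissible, there is $N'\lhd_f\Gamma'$ with $x\notin K_1\cdots K_nN'$. We may take $N'$ inside the image of $N_k$. Let $N_{k+1}$ be its preimage in $F$. Then $N_{k+1}\leqslant N_k$ by (a), and
\begin{equation}\label{eq:separated}
x\notin K_1\cdots K_nN_{k+1}.
\end{equation}
In $\Gamma'$, the subgroup $H_i$ contains the normal subgroup $N_k$. So in $\Gamma'$ we have
\[
H_0\cdots H_n=H_0\cdots H_nN_k=\Gamma'.
\]
Hence $H_0\cdots H_nN_{k+1}=F$, and (II) persists.

\medskip
Let $G$ be the direct limit of the groups $\Gamma_k$. It is finitely generated and torsion-free. By (II) and the nesting of the $N_k$, each $N_k$ contains the kernel of $F\to G$. Thus each $F/N_k$ is a finite quotient of $G$.

To prove (1), suppose that $x\notin K_1\cdots K_n$ in $G$, where $(x;K_1,\dots,K_n)$ is the $k$th tuple. If Case 1 occurred at stage $k$, then $K_1\cdots K_n$ is a union of cosets of $N_k$ in $G$, so it is separable. If Case 2 occurred, then \eqref{eq:separated} holds. In both cases $x$ lies outside the closure of $K_1\cdots K_n$ in $G$.

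We turn to (2). By (I), the $H_i$ embed in $G$ and their product omits $g$. Let $U\lhd_fG$, and let $K$ be its preimage in $F$. Then $K$ is finitely generated, so $(1;K,1,\dots,1)$ is the $k$th tuple for some $k$. Since $K$ has finite index in $\Gamma_k$, it is not small, by \eqref{eq:small}. So Case 1 occurred with $J=K$, and $U$ contains the image of $N_k$. Now (II) gives $H_0\cdots H_nU=G$. Therefore $H_0\cdots H_n$ is a proper dense subset of $G$.

It remains to show that each $H_i$ is stable in $G$. Let $W$ be a word that is a $(k,k)$-quasigeodesic in $G$ and represents $h\in H_i$. Then $W$ is a $(k,k)$-quasigeodesic in every $\Gamma_j$, and it represents $h$ in $\Gamma_j$ for some $j\geq k$. Each map $\Gamma_l\to\Gamma_{l+1}$ with $l\geq k$ is either the identity or satisfies (b) with $H_i\in\PP$ and parameter at least $k$. By descending induction, $W$ represents $h$ already in $\Gamma_k$.

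As $H_i$ is quasiconvex in the hyperbolic group $\Gamma_k$, the path labelled $W$ stays within a distance of $H_i$ that depends only on $k$. The same is then true in $G$, so $H_i$ is Morse in $G$. It is also a hyperbolic group, so it is stable by \cite[Proposition 4.3]{Tran}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RZ}]
The group in Theorem~\ref{thm:counter} has $\RZ_n$. It does not have $\RZ_{n+1}$, since the $H_i$ are finitely generated and a proper dense subset is not separable.
\end{proof}

\end{document}
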